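\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Mor}{\underline{\mathrm{Mor}}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Hl}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\red}{\mathrm{red}}
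\newcommand{\perf}{\mathrm{perf}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}

\begin{document}

\title{The higher Nori homotopy group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to a connected reduced pointed scheme over a field a sequence of
profinite group schemes, the first of which is Nori's fundamental group scheme.
This answers a question that Mondal and Reinecke had solved up to unipotent
completion. The underlying homotopy type computes flat cohomology with finite
coefficients, and we compare it with the \'etale and the unipotent homotopy types.
Our main result is that, over a perfect field of positive characteristic, the
higher groups vanish whenever the scheme is affine. This extends Achinger's
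$K(\pi,1)$ theorem from \'etale to flat cohomology. The same vanishing holds for
curves of positive genus and for abelian varieties.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field and $X$ a connected reduced $k$-scheme with a point
$x\in X(k)$. Nori's fundamental group scheme $\pi^\NN(X,x)$ is the profinite
group scheme characterized by the bijections
\[
\Hom_k(\pi^\NN(X,x),G)\simeq\{\text{pointed maps }X\to \B G\},
\]
where $G$ runs through the finite group schemes over $k$ (see \cite{No82}). In
characteristic $p>0$ it refines the geometric \'etale fundamental group by taking
infinitesimal torsors into account.

The \'etale fundamental group is the first of the homotopy groups of Artin and
Mazur \cite{AM69}, and one may ask for higher homotopy group schemes that continue
$\pi^\NN(X,x)$ in the same way. This question is raised by Mondal and Reinecke in
the introduction of \cite{MR23}, where it is solved ``up to unipotent completion''.
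They use To\"en's affine stacks \cite{To06}: their unipotent homotopy type is
$\mathbf U(X)=\Spec \R\Gamma(X,\sO_X)$, and for proper $X$ in characteristic $p$
its fundamental group is the largest unipotent quotient of $\pi^\NN(X,x)$. A group
such as $\mu_p$, or the Frobenius kernel of $\mathrm{SL}_2$, is neither \'etale nor
unipotent, and so falls outside both theories.

Our first result answers the question with no completion. We call a pointed higher
stack on the fppf site of $k$ a \emph{finite homotopy type} if it is connected and
truncated and all its homotopy sheaves are finite group schemes. If $\pi$ is a
profinite group scheme, a \emph{finite $\pi$-module} is a finite commutative group
scheme on which $\pi$ acts through a finite quotient. For $\pi=\pi^\NN(X,x)$ such a
module defines, by twisting, a finite flat group scheme over $X$.

\begin{mainthm}\label{main I}
Let $X$ be a connected reduced scheme over a field $k$ and $x\in X(k)$. There is a
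universal pointed map from $X$ to a pro-object $\Pi^\NN(X,x)$ of finite homotopy
types. Its homotopy groups $\pi_n^\NN(X,x)$ are profinite group schemes over $k$,
commutative for $n\ge 2$, and the following hold.
\begin{enumerate}
\item The group $\pi_1^\NN(X,x)$ is Nori's fundamental group scheme.
\item For every finite $\pi^\NN(X,x)$-module $M$ we have
$\Hl^*(\Pi^\NN(X,x),M)\simeq \Hl^*_{\mathrm{fppf}}(X,M)$.
\item If $k$ is algebraically closed, the group of $k$-points of $\pi_n^\NN(X,x)$ is
the $n$-th homotopy group of the profinite \'etale homotopy type of $X$.
\item If $k$ has positive characteristic and $X$ is proper, then
$\R\Gamma(\Pi^\NN(X,x),\sO)\simeq\R\Gamma(X,\sO_X)$. Thus $\mathbf U(X)$ is the
unipotent homotopy type of $\Pi^\NN(X,x)$.
\end{enumerate}
\end{mainthm}

For instance, over an algebraically closed field we have
$\pi_2^\NN(\PP^r,x)=\varprojlim_m\mu_m$, where $m$ runs through all positive
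integers, including the multiples of $p$ (see~\ref{projective space}). The
existence statement is obtained by extending Nori's argument on fiber products of
torsors, in the stack-theoretic form given to it by Borne and Vistoli \cite{BV15}.

\begin{center} $\therefore$ \end{center}

The main part of the paper concerns the vanishing of the new groups. For the
\'etale topology in positive characteristic one has the following theorem of
Achinger.

\begin{thm*}[\cite{Ac17}]
Let $X$ be a connected affine $\F_p$-scheme with a geometric point $\bar x$. For
every locally constant sheaf $\mathcal F$ of finite abelian groups on $X_\et$ the map
$\Hl^*(\pi_1^\et(X,\bar x),\mathcal F_{\bar x})\to \Hl^*(X_\et,\mathcal F)$ is an
isomorphism.
\end{thm*}

The \'etale fundamental group does not account for flat cohomology: for example
$\Hl^1_{\mathrm{fppf}}(\Spec K,\alpha_p)=K/K^p$ is non-zero for an imperfect
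separably closed field $K$. We show that Nori's group does. For a profinite group
scheme $\pi$ we write $\Hl^i(\pi,M)$ for the colimit of the groups
$\Hl^i_{\mathrm{fppf}}(\B G,M)$ over the finite quotients $G$ of $\pi$ through which
$\pi$ acts on $M$.

\begin{mainthm}\label{main II}
Let $k$ be a perfect field of characteristic $p>0$, let $X$ be a connected reduced
affine $k$-scheme and $x\in X(k)$. Then $\pi_n^\NN(X,x)=0$ for all $n\ge 2$, and the map
\[
\Hl^i(\pi^\NN(X,x),M)\longrightarrow \Hl^i_{\mathrm{fppf}}(X,M)
\]
is an isomorphism for all $i$ and all finite $\pi^\NN(X,x)$-modules $M$.
\end{mainthm}

No smoothness or finiteness is assumed on $X$. We also treat the two basic
projective examples. Their counterparts for the unipotent homotopy type are proved
in \cite{MR23}.

\begin{mainthm}\label{main III}
Over a perfect field of characteristic $p>0$, the conclusions of
Theorem~\ref{main II} also hold when $X$ is an abelian variety or a connected smooth
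projective curve of genus at least one.
\end{mainthm}

For \'etale modules Theorem~\ref{main II} amounts to Achinger's theorem, which we
use. The new case is that of infinitesimal modules, and there the usual passage to
the universal cover runs into trouble. Infinitesimal torsors need not be reduced,
towers of torsors need not have a Galois closure \cite{ABETZ19}, and a module
coinduced along an infinitesimal group scheme is in general not finite. Instead we
coinduce a smooth group and return to finite modules through its Frobenius kernels.
Their cohomology measures the difference between $X$ and its perfection, over which
all infinitesimal torsors are trivial. In the end only $\Hl^2(X,\mu_p)$ is left, and
we kill it by an explicit finite \'etale cover.

There are three sections. Section~\ref{sec:type} constructs $\Pi^\NN(X,x)$ and
computes its fundamental group and its cohomology. Section~\ref{sec:comparison}
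compares it with the two earlier theories and completes the proof of
Theorem~\ref{main I}. Theorems~\ref{main II} and~\ref{main III} are proved in
Section~\ref{sec:aspherical}.

\section{The Nori homotopy type}\label{sec:type}

Let $k$ be any field. A \emph{stack} is a sheaf of spaces on the big fppf site of
$k$, cut off at a sufficiently large cardinal. We refer to \cite{Lu09} for homotopy
sheaves and truncations. We write $\Map_*$ for the space of pointed maps. Cohomology
is fppf cohomology unless otherwise indicated. For smooth commutative group schemes
it agrees with \'etale cohomology \cite[Th\'eor\`eme 11.7]{Gr68}.

\begin{defn}
A \emph{finite homotopy type} over $k$ is a pointed stack $T$ such that
$\pi_0T=\Spec k$, the stack $T$ is $n$-truncated for some $n$, and $\pi_iT$ is a
finite group scheme over $k$ for all $i\ge 1$. These objects form a full subcategory
$\Fin_k$ of the $\infty$-category of pointed stacks.
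\end{defn}

\begin{ex}\label{EM}
Let $G$ be a finite group scheme. A \emph{$G$-module} is a commutative $k$-group
scheme $M$ on which $G$ acts by group automorphisms. It defines an abelian sheaf on
$\B G$, and hence on every stack over $\B G$; we denote all these sheaves by $M$. If
$M$ is finite and $n\ge1$, then
\[
K_G(M,n)=[K(M,n)/G]
\]
is a finite homotopy type. It has a projection to $\B G$ and a zero section. Let
$\rho\colon (Y,y)\to\B G$ be a pointed map. The fiber over $\rho$ of
\[
\Map_*(Y,K_G(M,n))\longrightarrow\Map_*(Y,\B G)
\]
is an infinite loop space whose $j$-th homotopy group is $\Hl^{n-j}(Y,y;M)$, the
cohomology of $Y$ relative to the base point.
\end{ex}

\begin{rmk}\label{postnikov}
Let $T\in\Fin_k$, $G=\pi_1T$ and $n\ge2$. The map $\tau_{\le n}T\to\tau_{\le n-1}T$
is an $n$-gerbe banded by the $G$-module $\pi_nT$. By the classification of gerbes
\cite[\S7.2.2]{Lu09}, applied to stacks over $\B G$, there is an equivalence of
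pointed stacks
\[
\tau_{\le n}T\simeq \tau_{\le n-1}T\times_{K_G(\pi_nT,n+1)}\B G.
\]
In particular $\Fin_k$ is essentially small. Moreover, consider a natural
transformation between two functors on $\Fin_k$ which preserve these fiber products.
If it is an equivalence on all $\B G$ and all $K_G(M,n)$, then it is an equivalence.
\end{rmk}

\begin{lem}\label{fiber product}
Let $T_1\to T_0\leftarrow T_2$ be maps in $\Fin_k$. Let $W=T_1\times_{T_0}T_2$ be the
fiber product of stacks and $W^\circ\subseteq W$ the preimage of the base point of
$\pi_0W$. Then:
\begin{enumerate}
\item $W^\circ$ is a finite homotopy type;
\item if $(X,x)$ is a connected reduced pointed $k$-scheme, every pointed map
$X\to W$ factors through $W^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The stack $W^\circ$ is connected and truncated. By the Mayer--Vietoris sequence,
for $i\ge 1$ the sheaf $\pi_iW^\circ$ is an extension of
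$\pi_iT_1\times_{\pi_iT_0}\pi_iT_2$ by the cokernel of
$\pi_{i+1}T_1\times\pi_{i+1}T_2\to\pi_{i+1}T_0$. Both are finite group schemes, so
the extension is one by fppf descent.

(2) Set $G_i=\pi_1T_i$ and
\[
V=\B G_1\times_{\B G_0}\B G_2=[G_0/(G_1\times G_2)].
\]
The map $\pi_0W\to\pi_0V$ is an isomorphism, because both sides are the sheaf of
double cosets $G_1\backslash G_0/G_2$. So it suffices to show that $X\to V$ factors
through $V^\circ=[O/(G_1\times G_2)]$, where $O$ is the orbit of $1\in G_0$. The map
$O\to G_0$ is a monomorphism of finite $k$-schemes, hence a closed immersion.
Therefore $V^\circ$ is a closed substack of the algebraic stack $V$. The space $|V|$
is finite and discrete and $X$ is connected, so $|X|$ maps to $|V^\circ|$. Thus
$X\times_VV^\circ$ is a closed subscheme of $X$ with the same points as $X$. It
equals $X$ because $X$ is reduced.
\end{proof}

From now on $X$ is a connected reduced $k$-scheme and $x\in X(k)$.

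\begin{prop}\label{existence}
There is a cofiltered system $(T_\lambda)$ in $\Fin_k$, with compatible pointed maps
$X\to T_\lambda$, such that
\[
\varinjlim_\lambda\Map_*(T_\lambda,T)\longrightarrow\Map_*(X,T)
\]
is an equivalence for all $T\in\Fin_k$.
\end{prop}

\begin{proof}
The category $\Fin_k$ has the final object $\Spec k$. By \ref{fiber product}(1) it has
fiber products, given by $W^\circ$. Since $W^\circ\to W$ is a monomorphism,
\ref{fiber product}(2) gives $\Map_*(X,W^\circ)\simeq\Map_*(X,W)$. Hence the functor
$\Map_*(X,-)$ on $\Fin_k$ preserves finite limits. Such a functor is a filtered
colimit of corepresentable ones \cite[Corollary 5.3.5.4]{Lu09}.
\end{proof}

\begin{defn}
The pro-object $\Pi^\NN(X,x)=(T_\lambda)$ is the \emph{Nori homotopy type} of
$(X,x)$. Its \emph{homotopy group schemes} and its cohomology are
\[
\pi_n^\NN(X,x)=\varprojlim_\lambda\pi_nT_\lambda,\qquad
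\Hl^i(\Pi^\NN(X,x),M)=\varinjlim_\lambda\Hl^i(T_\lambda,M).
\]
\end{defn}

The pro-object is determined by the functor $\Map_*(X,-)$, so these objects are well
defined and functorial in $(X,x)$. Recall that the limit functor identifies
pro-objects of finite group schemes with profinite group schemes.

\begin{prop}\label{pi1 and cohomology}
We have $\pi_1^\NN(X,x)=\pi^\NN(X,x)$. For every finite module $M$ over this group and
every $i$, the map $\Hl^i(\Pi^\NN(X,x),M)\to\Hl^i(X,M)$ is an isomorphism.
\end{prop}

\begin{proof}
For a finite group scheme $G$ and a pointed connected stack $T$, the space
$\Map_*(T,\B G)$ is the set $\Hom(\pi_1T,G)$. By \ref{existence} we get
$\Hom(\pi_1^\NN(X,x),G)\simeq\Map_*(X,\B G)$, which is the universal property of
Nori's group.

Let $G$ be a finite quotient through which $\pi^\NN(X,x)$ acts on $M$, and
$\rho\colon X\to\B G$ the corresponding map. Apply \ref{existence} to $K_G(M,n)$ and
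to $\B G$, and take fibers over $\rho$. By \ref{EM} we obtain an isomorphism on
cohomology relative to the base point in degrees at most $n$. As $n$ is arbitrary,
the five lemma gives the result.
\end{proof}

Write $\pi=\pi^\NN(X,x)$. For a finite $\pi$-module $M$ let
\[
c^i_M\colon\Hl^i(\pi,M)\longrightarrow\Hl^i(X,M)
\]
be the pullback along the maps $X\to\B G$, where $G$ runs through the finite
quotients of $\pi$.

\begin{cor}\label{whitehead}
The maps $c^0_M$ and $c^1_M$ are always bijective. If $c^i_M$ is bijective for all
$i$ and all finite $\pi$-modules $M$, then $\pi_n^\NN(X,x)=0$ for all $n\ge2$.
\end{cor}

\begin{proof}
By \ref{pi1 and cohomology} the map $c^i_M$ is the colimit of the maps
$\Hl^i(\tau_{\le1}T_\lambda,M)\to\Hl^i(T_\lambda,M)$. These are bijective for $i\le1$
because $K_G(M,1)$ is $1$-truncated. For the second claim consider the natural
transformation
\[
\varinjlim_\lambda\Map_*(\tau_{\le1}T_\lambda,T)\longrightarrow\Map_*(X,T),
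\qquad T\in\Fin_k.
\]
It is an equivalence for $T=\B G$, where $G$ is any finite group scheme. For
$T=K_G(M,n)$ we compare the fibers over a homomorphism $\pi\to G$. They are
equivalent by \ref{EM} and the hypothesis. By \ref{postnikov} the transformation is
an equivalence, so that $\Pi^\NN(X,x)$ is isomorphic to the pro-object
$(\tau_{\le1}T_\lambda)$.
\end{proof}

There is also a Hurewicz theorem.

\begin{prop}\label{hurewicz}
Let $n\ge2$ and assume that $\pi_i^\NN(X,x)$ is trivial for $1\le i<n$. Then
$\Hom(\pi_n^\NN(X,x),M)\simeq\Hl^n(X,x;M)$ for every finite commutative group scheme $M$.
\end{prop}

\begin{proof}
Suppose that the $T_\lambda$ are $(i-1)$-connected for some $1\le i<n$; this holds
for $i=1$. The pro-object $(K(\pi_iT_\lambda,i))$ is trivial. Finite limits of
pro-objects are computed levelwise, so we may replace each $T_\lambda$ by the fiber
of $T_\lambda\to K(\pi_iT_\lambda,i)$, which is $i$-connected. By induction we may
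assume that all $T_\lambda$ are $(n-1)$-connected. Then
$\Map_*(T_\lambda,K(M,n))=\Hom(\pi_nT_\lambda,M)$ and we conclude by \ref{existence}.
\end{proof}

\begin{ex}\label{projective space}
Let $k$ be algebraically closed and $r\ge1$, and set $D=\varprojlim_m\mu_m$. The
group $\pi^\NN(\PP^r,x)$ is trivial \cite{No82}. The Kummer classes of $\sO(1)$ give maps
\[
\Hom(D,M)\longrightarrow\Hl^2(\PP^r,M),
\]
natural in the finite commutative group scheme $M$. The source is
$\Hom(M^\vee(k),\Q/\Z)$, where $M^\vee$ is the Cartier dual, so it is exact in $M$.
The target is left exact because $\Hl^1(\PP^r,-)$ vanishes. For $M=\mu_q$, with $q$
any prime, the map is the isomorphism $\Z/q\simeq\Pic(\PP^r)/q$. In characteristic
$p$ the remaining simple objects are $\Z/p$ and $\alpha_p$, and for these both sides
vanish. By d\'evissage the map is always bijective, and \ref{hurewicz} gives
$\pi_2^\NN(\PP^r,x)\simeq D$.
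\end{ex}

\section{The \'etale and the unipotent homotopy types}\label{sec:comparison}

For an $\F_p$-scheme $Y$ we denote by $Y^\perf\to Y$ its perfection, that is the
limit of $Y$ along the absolute Frobenius. This map is a universal homeomorphism, so
it induces an equivalence of \'etale sites. We write $\underline S$ for the constant
stack on a space $S$.

Suppose that $k$ is algebraically closed. Every fppf cover of $\Spec k$ has a
section, so $\pi_i(T(k))=(\pi_iT)(k)$ for $T\in\Fin_k$. Hence
$T_\red=\underline{T(k)}$ is a finite homotopy type with homotopy sheaves
$(\pi_iT)_\red$, and there is a natural map $T_\red\to T$. The first part of the
next proof follows the treatment of infinitesimal torsors in
\cite[Lemma 2.7 and Remarks 3.1, 3.2]{RTZ17}.

\begin{lem}\label{perfect base}
Let $k$ be algebraically closed of characteristic $p>0$ and let $Y$ be a perfect
$k$-scheme. Then $T_\red(Y)\to T(Y)$ is an equivalence for all $T\in\Fin_k$.
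\end{lem}

\begin{proof}
Both sides preserve fiber products of stacks. By \ref{postnikov} there are two cases
to consider.

Let $T=\B G$. The fiber of $\B G_\red(Y)\to\B G(Y)$ over a torsor $P$ is the set of
sections of $P/G_\red\to Y$. Locally for the fppf topology this map is
$G^0\times Y\to Y$. So there is a power $q$ of $p$ such that $f^q\in\sO_Y$ for every
local function $f$ on $P/G_\red$. As $Y$ is perfect, the formula
$f\mapsto (f^q)^{1/q}$ defines a section, and there is no other.

Let $T=K_G(M,n)$. By the first case it suffices to show that the twist of $M/M_\red$
by a $G_\red$-torsor over $Y$ has no cohomology. This can be checked \'etale locally
on $Y$, where the twist is an iterated extension of copies of $\alpha_p$ and $\mu_p$.
These groups have no cohomology on a perfect scheme, because the $p$-th power map is
bijective on the \'etale sheaves $\sO$ and $\sO^*$.
\end{proof}

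The pointed profinite \'etale homotopy type of $X$ is the pro-object corepresenting
the functor $S\mapsto\Map_*(X,\underline S)$ on connected pointed spaces $S$ with
finitely many non-zero homotopy groups, all of them finite (see \cite{AM69},
\cite{Ho18}). Here $\underline S$ may be formed in the \'etale or in the fppf
topology. Indeed, by induction on the Postnikov tower of $S$, this follows from the
fact that finite \'etale group schemes have the same torsors and the same cohomology
in both.

\begin{prop}\label{etale}
If $k$ is algebraically closed, then $(T_\lambda(k))$ is the profinite \'etale
homotopy type of $(X,x)$.
\end{prop}

\begin{proof}
Let $S$ be a space as above, so that $\underline S\in\Fin_k$. By \ref{existence} it
is enough to show that
\[
\Map_*(T,\underline S)\longrightarrow\Map_*(T_\red,\underline S)=\Map_*(T(k),S)
\]
is an equivalence for $T\in\Fin_k$. In characteristic zero we have $T_\red=T$. In
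characteristic $p$ we have $\underline S(Y)\simeq\underline S(Y^\perf)$ for all $Y$,
and $Y\mapsto Y^\perf$ is right adjoint to the inclusion of perfect $k$-schemes. Thus
$\underline S$ is the right Kan extension of its restriction to perfect schemes.
Consequently maps from a stack to $\underline S$ depend only on the restriction of
that stack to perfect schemes, and \ref{perfect base} applies.
\end{proof}

For the unipotent comparison the field $k$ is again arbitrary.

\begin{lem}\label{finite dimensional}
Let $T\in\Fin_k$ and let $E$ be a locally free $\sO$-module of finite rank on $T$.
Then every $\Hl^i(T,E)$ has finite dimension over $k$.
\end{lem}

\begin{proof}
We use induction on an integer $n\ge1$ such that $T$ is $n$-truncated. For $T=\B G$
the cohomology is computed by the bar complex, whose terms have finite dimension.
Let $n\ge2$ and consider $f\colon T\to\tau_{\le n-1}T$. Since $\B\mathrm{GL}_r$ is
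$1$-truncated, we have $E=f^*E'$ with $E'$ locally free, and so
$\R^jf_*E=E'\otimes\R^jf_*\sO$. Locally on its target, $f$ is a projection with fiber
$K(\pi_nT,n)$. By the Dold--Kan construction this fiber is the realization of a
simplicial scheme whose terms are powers of $\pi_nT$, hence finite over $k$. It
follows that $\R^jf_*\sO$ is locally free of finite rank. The Leray spectral sequence
finishes the induction.
\end{proof}

\begin{prop}\label{unipotent}
If $k$ has characteristic $p>0$ and $X$ is proper over $k$, then the map
$\varinjlim_\lambda\R\Gamma(T_\lambda,\sO)\to\R\Gamma(X,\sO_X)$ is an equivalence.
\end{prop}

\begin{proof}
Let $C$ be the cone. The ring $k[F]$ of additive polynomials acts on $\Ga$, and hence
on $\Hl^i(C)$. A non-zero $\varphi\in k[F]$ is an epimorphism $\Ga\to\Ga$ with finite
kernel, so it acts bijectively on $\Hl^i(C)$ by \ref{pi1 and cohomology}. On the other
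hand the spaces $\Hl^i(X,\sO_X)$ and $\Hl^{i+1}(T_\lambda,\sO)$ have finite dimension,
the latter by \ref{finite dimensional}. Each of their elements is therefore killed by
a non-zero additive polynomial. By the long exact sequence, each element of $\Hl^i(C)$
is killed by a product of two such polynomials. Hence $\Hl^i(C)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main I}]
The existence is \ref{existence}. Parts (1) and (2) are \ref{pi1 and cohomology}, and
part (4) is \ref{unipotent}. Part (3) follows from \ref{etale}, because
$\pi_n^\NN(X,x)(k)=\varprojlim_\lambda\pi_n(T_\lambda(k))$.
\end{proof}

\section{Asphericity}\label{sec:aspherical}

Up to and including \ref{abelian}, the field $k$ is algebraically closed of
characteristic $p>0$. For a smooth commutative group scheme $N$ over an
$\F_p$-scheme we write $N_r$ for the kernel of the relative Frobenius
$N\to N^{(p^r)}$. Its formation is functorial and commutes with base change. In
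particular it is stable under any group scheme acting on $N$, and it commutes with
twisting.

We begin by computing the cohomology of these kernels in the limit. In degree one,
for $\Ga$ and $\Gm$ over a field, the result is \cite[Lemma 2.18]{RTZ17}.

\begin{lem}\label{frobenius sequence}
Let $Y$ be a quasi-compact and quasi-separated $\F_p$-scheme and $N$ a smooth affine
commutative group scheme over $Y$. There is a long exact sequence
\[
\cdots\to\Hl^{i-1}(Y^\perf,N)\to\varinjlim_r\Hl^i(Y,N_r)\to\Hl^i(Y,N)\to
\Hl^i(Y^\perf,N)\to\cdots
\]
\end{lem}

\begin{proof}
We take the colimit of the long exact sequences attached to
$0\to N_r\to N\to N^{(p^r)}\to0$. Let $Y'$ be affine and \'etale over $Y$. A section
of $N^{(p^r)}$ over $Y'$ is a point of $N$ with values in the $Y$-scheme
$Y'\xrightarrow{F^r}Y'\to Y$, and the transition maps are given by composition with
the Frobenius of $Y'$. Thus $\varinjlim_rN^{(p^r)}(Y')=N(Y'^{\,\perf})$. The
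cohomology of smooth groups can be computed on the \'etale site, which is the same
for $Y$ and $Y^\perf$. We get $\varinjlim_r\Hl^i(Y,N^{(p^r)})=\Hl^i(Y^\perf,N)$.
\end{proof}

\begin{rmk}\label{bar complex}
Let $G$ be a finite group scheme and $N$ a smooth $G$-module. The schemes $G^a$ are
disjoint unions of spectra of strictly henselian local rings, so $N$ has no higher
cohomology on them. By descent along $\Spec k\to\B G$, the groups $\Hl^i(\B G,N)$ are
the cohomology groups of the bar complex $N(G^\bullet)$. If $N$ is \'etale, this
gives $\Hl^i(\B G,N)=\Hl^i(G(k),N(k))$.
\end{rmk}

The following lemma replaces coinduction for infinitesimal modules.

\begin{lem}\label{coinduction}
Let $G$ be a finite group scheme and $M$ an infinitesimal $G$-module. There is an
embedding of $M$ in a smooth connected affine $G$-module $N$ such that:
\begin{enumerate}
\item $N$ contains a $G$-stable torus $D$, on which $G^0$ acts trivially, such that
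$N/D$ is unipotent;
\item $\varinjlim_r\Hl^i(\B G,N_r)=0$ for all $i\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an embedding $\iota\colon M\to A$ in a smooth connected affine commutative
group, with no regard to the action. One can take for $A$ the group of units of the
algebra $\sO(M^\vee)$, as in B\'egueli's resolution. Let $N=\Mor(G,A)$ be the Weil
restriction of $A\times G$ along $G\to\Spec k$, with the action $(gf)(h)=f(hg)$. The
map $m\mapsto(h\mapsto\iota(hm))$ is an equivariant embedding of $M$ in $N$.

Filtering $\sO(G)$ by the powers of its nilradical, we see that $N$ is an extension
of $A^{G(k)}$ by an iterated extension of vector groups. So $N$ is smooth, connected
and affine. If $A_t$ is the maximal torus of $A$, then $D=\Mor(G/G^0,A_t)$
satisfies~(1).

We prove (2). The bar complex of the coinduced module $N$ is exact in positive
degrees \cite[II, \S3, 1.3]{DG70}. By \ref{bar complex} we have $\Hl^i(\B G,N)=0$ for
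$i>0$, so it is enough to show that
\[
\varinjlim_r\Hl^j(\B G,N/N_r)=0\quad\text{for }j\ge1.
\]
For a finite $k$-scheme $Z$, the restriction map
$(N/N_r)(Z)\to(N/N_r)(Z_\red)=N(Z_\red)$ is surjective. An element of its kernel
factors through an infinitesimal neighborhood of the origin, so it dies in
$(N/N_s)(Z)$ for large $s$. Hence $\varinjlim_r(N/N_r)(Z)=N(Z_\red)$. Applying this
to the schemes $G^a$ and using \ref{bar complex} again, we find
\[
\varinjlim_r\Hl^j(\B G,N/N_r)=\Hl^j(G(k),N(k)).
\]
The finite group $G(k)$ permutes the connected components of $G$ simply
transitively. So the $G(k)$-module $N(k)=A(G)$ is coinduced from the trivial
subgroup, and it has no higher cohomology.
\end{proof}

Note that $M\subseteq N_r$ for large $r$, and that each $N_r$ is an infinitesimal
$G$-module. We can now give a criterion which applies both to affine schemes and to
curves.

\begin{prop}\label{criterion}
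Let $(X,x)$ be a connected, reduced, quasi-compact and quasi-separated pointed
$k$-scheme and $\pi=\pi^\NN(X,x)$. Assume that:
\begin{enumerate}
\item[(a)] $\Hl^*(\pi_1^\et(X,x),\mathcal F_x)\simeq\Hl^*(X_\et,\mathcal F)$ for all
locally constant sheaves $\mathcal F$ of finite abelian groups;
\item[(b)] $\Hl^i(X_\et,\mathcal F)=0$ for all $i\ge2$ and all $p$-primary torsion
sheaves $\mathcal F$;
\item[(c)] for every connected finite \'etale cover $X'\to X$, each class in
$\Hl^1(X'^{\,\perf},\sO)$ and each class in $\Hl^2(X',\mu_p)$ is killed by a finite
\'etale cover of $X'$.
\end{enumerate}
Then $c^i_M$ is bijective for all $i$ and all finite $\pi$-modules $M$.
\end{prop}

\begin{proof}
The identity component of $M$ is the kernel of a power of Frobenius, hence a
submodule. By the five lemma we may assume that $M$ is \'etale or infinitesimal. We
have $\pi(k)=\pi_1^\et(X,x)$, so the \'etale case follows from \ref{bar complex}
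and~(a). For the infinitesimal case we first prove the following statement.

\medskip
\noindent$(*)$ \emph{Let $M$ be an infinitesimal $\pi$-module and $i\ge2$. Each class
in $\Hl^i(\pi,M)$, and each class in $\Hl^i(X,M)$, is killed by an embedding of $M$ in
an infinitesimal $\pi$-module.}
\medskip

A class in $\Hl^i(\pi,M)$ comes from some $\B G$, and \ref{coinduction}(2) applies to
it. For classes on $X$, choose a finite quotient $G$ of $\pi$ through which $\pi$ acts
on $M$, with torsor $P\to X$. Let $M\subseteq N\supseteq D$ be as in
\ref{coinduction} and set $U=N/D$.

The twists of $N$ and $N/M$ are smooth over $X$. So the higher direct images of $M$
from the fppf site to the small \'etale site of $X$ vanish in degrees at least $2$.
In degrees $0$ and $1$ they are $p$-primary torsion. By (b) and the Leray spectral
sequence, $\Hl^i(X,M)=0$ for $i\ge3$.

There remains $i=2$. Let $X'$ run through the connected pointed Galois \'etale covers
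of $X$ which dominate $P/G^0$. Each $X'$ satisfies (b), since finite direct images are
exact. On $X'$ the twist of $D$ is a split torus, so $D_r$ is an iterated extension of
copies of $\mu_p$. By (c) we get
\[
\varinjlim_{X'}\Hl^2(X',D_r)=0.
\]
The group $U$ is smooth and killed by a power of $p$, so $\Hl^2(X',U)=0$ by (b). By
\ref{perfect base} the torsor $P$ is trivial over $X'^{\,\perf}$. Over that scheme the
twist of $U$ is therefore an iterated extension of copies of $\Ga$, and (c) gives
$\varinjlim_{X'}\Hl^1(X'^{\,\perf},U)=0$. From \ref{frobenius sequence} we deduce
\[
\varinjlim_{X'}\varinjlim_r\Hl^2(X',U_r)=0.
\]
The sequences $0\to D_r\to N_r\to U_r\to0$ are exact because $D$ is smooth. It follows
that any class in $\Hl^2(X,M)$ dies in $\Hl^2(X',N_r)$ for some $r$ and some
$f\colon X'\to X$. Let $\Gamma$ be the Galois group of $f$ and
$M'=\Mor(\Gamma,N_r)$, with the diagonal action of $\pi$. This is an infinitesimal
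$\pi$-module containing $M$, and its twist is $f_*f^*N_r$. Hence
$\Hl^2(X,M')=\Hl^2(X',N_r)$, and $(*)$ is proved.

We now show by induction on $i$ that $c^i_M$ is bijective for all infinitesimal $M$.
For $i\le1$ this is \ref{whitehead}. Let $i\ge2$. By $(*)$, a class in $\Hl^i(X,M)$ is
the boundary of a class in $\Hl^{i-1}(X,M'/M)$ for some infinitesimal $M'\supseteq M$.
The latter comes from $\pi$ by induction, so $c^i_M$ is surjective. Next let $\alpha$
be in the kernel of $c^i_M$. By $(*)$ it is the boundary of some
$\beta\in\Hl^{i-1}(\pi,M'/M)$. The image of $\beta$ in $\Hl^{i-1}(X,M'/M)$ lifts to
$\Hl^{i-1}(X,M')$. By induction $\beta$ itself lifts to $\Hl^{i-1}(\pi,M')$, and so
$\alpha=0$.
\end{proof}

\begin{rmk}\label{cd}
Condition (b) holds for every affine $\F_p$-scheme. For noetherian schemes this is
\cite[X, Th\'eor\`eme 5.1]{SGA4}, and the general case follows by a limit argument. It
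also holds for curves over $k$, by \cite[X, Corollaire 5.2]{SGA4}.
\end{rmk}

\begin{lem}\label{killing}
Let $Y$ be a reduced affine $k$-scheme. Every class in $\Hl^2(Y,\mu_p)$ is killed by a
surjective finite \'etale map to $Y$.
\end{lem}

\begin{proof}
On a reduced scheme the $p$-th power map is injective on the \'etale sheaf $\sO^*$.
So the Kummer sequence gives $\Hl^2(Y,\mu_p)=\Hl^1(Y_\et,\sO^*/p)$. Choose a closed
immersion $j\colon Y\to Z$, where $Z$ is the spectrum of a polynomial ring over $k$.
The map $\sO_Z^*/p\to j_*(\sO_Y^*/p)$ is surjective and its kernel is killed by $p$.
By \ref{cd} the map $\Hl^2(Z,\mu_p)\to\Hl^2(Y,\mu_p)$ is surjective. A class on $Z$
involves only finitely many variables, so we may assume that
$Y=\Spec k[t_1,\dots,t_n]$.

On a smooth $k$-scheme there is an exact sequence of \'etale sheaves
\[
0\longrightarrow\sO^*/p\xrightarrow{\ d\log\ }Z\Omega^1\xrightarrow{\ 1-C\ }\Omega^1
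\longrightarrow0,
\]
where $Z\Omega^1$ is the sheaf of closed forms and $C$ is the Cartier operator
\cite[III, Proposition 4.14]{Mi80}. The sheaf $Z\Omega^1$ is coherent when $\sO$ acts
through Frobenius, so it has no higher cohomology on $Y$. Hence every class is the
boundary of a global $1$-form. By additivity it suffices to treat a form $a\,dt$, where
$t$ is one of the variables and $a\in\sO(Y)$. Consider
\[
Y'=\Spec\ \sO(Y)[u]/(u^{2p}+t^{p-1}u^p-u-a).
\]
The polynomial is monic in $u$ and has derivative $-1$, so $Y'\to Y$ is finite, \'etale
and surjective. On $Y'$ the form $\eta=(u^{2p}+t^{p-1}u^p)\,dt$ is closed and satisfies
$C\eta=u\,dt$. Thus $(1-C)\eta=a\,dt$, and the boundary of $a\,dt$ vanishes on $Y'$.
\end{proof}

Abelian varieties can be handled directly, because their universal cover is perfect.

\begin{lem}\label{abelian}
Let $X$ be an abelian variety over $k$ with origin $x$. Then $c^i_M$ is bijective for
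all $i$ and all finite $\pi^\NN(X,x)$-modules $M$.
\end{lem}

\begin{proof}
By \cite{No83} we have $\pi^\NN(X,x)=\varprojlim_nX[n]$, the torsors being the
multiplication maps $[n]\colon X\to X$. Let $\widetilde X$ be the limit of these
torsors. Compare the descent spectral sequences of $\Spec k\to\B X[n]$ and of
$[n]\colon X\to X$. On the first pages we have the maps
\[
\Hl^b(X[n]^a,M)\longrightarrow\Hl^b(X\times X[n]^a,M),
\]
where now $M$ is untwisted. After passing to the colimit over $n$, it suffices to show
that
\[
\R\Gamma(Z,M)\longrightarrow\R\Gamma(\widetilde X\times Z,M)
\]
is an equivalence for every finite $k$-scheme $Z$ and every finite commutative group
scheme $M$. We may assume that $M$ is simple, and that $Z$ is local with maximal ideal
$\mathfrak m$.

The map $[n]^*$ is multiplication by $n^b$ on $\Hl^b(X,\sO_X)$, and also on
$\Hl^b(X,\Z/\ell)$ for primes $\ell\ne p$. Hence $\R\Gamma(\widetilde X,\sO)=k$ and
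$\R\Gamma(\widetilde X,\Z/\ell)=\Z/\ell$. This settles the case $M=\Z/\ell$. It also
settles $\Z/p$ and $\alpha_p$, which are kernels of epimorphisms $\Ga\to\Ga$.

Let $M=\mu_p$. On the \'etale site of $\widetilde X\times Z$ we have
\[
\Gm=\sO^*_{\widetilde X}\times(1+\mathfrak m\otimes\sO_{\widetilde X}).
\]
Multiplication by $p$ is invertible on $\widetilde X$, and it is the composite of
Frobenius and Verschiebung in either order. So $\widetilde X$ is perfect, and $p$ acts
bijectively on the first factor. The second factor has a finite filtration with graded
pieces $(\mathfrak m^j/\mathfrak m^{j+1})\otimes\sO_{\widetilde X}$, so its cohomology
is $1+\mathfrak m$, placed in degree zero. By the Kummer sequence, both sides are the
fiber of the $p$-th power map on $1+\mathfrak m$.
\end{proof}

\begin{rmk}\label{descent}
Let $k$ be any perfect field, with algebraic closure $\bar k$, and let $(X,x)$ be
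connected, reduced, quasi-compact and quasi-separated. Then $X_{\bar k}$ is connected
and reduced, and $\pi^\NN(X_{\bar k},x)=\pi^\NN(X,x)_{\bar k}$ because $\bar k/k$ is
separable (\cite[Chapter II, Proposition 5]{No82}, \cite[\S6]{BV15}). The maps $c^i_M$
are compatible with the Hochschild--Serre spectral sequences of $\bar k/k$ for $X$ and
for the stacks $\B G$. So, if they are all bijective for $X_{\bar k}$, they are all
bijective for $X$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{main II}]
By \ref{whitehead} it is enough to prove that all the maps $c^i_M$ are bijective, and
by \ref{descent} we may assume that $k$ is algebraically closed. We apply
\ref{criterion}. Condition (a) is Achinger's theorem and condition (b) is \ref{cd}. A
finite \'etale cover $X'$ of $X$ is reduced and affine. Hence
$\Hl^1(X'^{\,\perf},\sO)=0$, and the rest of (c) is \ref{killing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main III}]
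Again we may assume that $k$ is algebraically closed, and we must show that all $c^i_M$
are bijective. For abelian varieties, and so for curves of genus one, we take $x$ as
the origin and apply \ref{abelian}.

Let $X$ be a curve of genus at least two. We check the conditions of \ref{criterion}.
Condition (b) is \ref{cd}. Condition (a) is classical: every connected finite \'etale
cover $X'$ has $\Hl^2(X',\Z/p)=0$, and for a prime $\ell\ne p$ the group
$\Hl^2(X',\Z/\ell)$ is killed by a connected \'etale cover of degree $\ell$. We turn to
(c). The space $\Hl^1(X'^{\,\perf},\sO)$ is the colimit of $\Hl^1(X',\sO)$ along
Frobenius. It is therefore spanned by the image of $\Hl^1(X',\Z/p)$, whose classes die
on the covers that they define. Finally $\Hl^2(X',\mu_p)=\Pic(X')/p=\Z/p$ is killed by
any connected finite \'etale cover of degree divisible by $p$. Such a cover exists,
because a curve of genus at least two has a connected finite \'etale cover of positive
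$p$-rank \cite[Th\'eor\`eme 4.3.1]{Ra82}.
\end{proof}

\end{document}
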